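# Photoabsorption spectra of the diamagnetic hydrogen atom at all negative scaled energies: Harmonic inversion over one Kepler period with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical calculation of individual photoabsorption lines of hydrogen in a magnetic field has relied on a catalogue of bifurcations and on orbits whose length grows as the field decreases, and its error has not been controlled. We prove that trajectories lasting just over one Kepler period suffice, at every negative scaled energy and whether the motion is regular, mixed or chaotic. They enter a cross-correlated recurrence signal of sources on the field axis, whose number is about the principal quantum number. With $N$ corrections in the effective Planck constant $\hbar$, a regularized harmonic inversion gives every $m=0$ level, with its correct index, up to an error $O(\hbar^{N+2})$. The mean spacing is of order $\hbar^2$, so the first correction resolves the spectrum. Error bounds are also obtained for the line strengths. The proof rests on an exact commutator identity for the oscillator phase operator.

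## 1. Introduction

A highly excited hydrogen atom in a magnetic field passes from regular to chaotic motion as a single parameter, the scaled energy, is raised [1]. Closed orbit theory [2] relates the modulations of its photoabsorption spectrum to orbits which begin and end at the nucleus. Fabčič, Main, Bartsch and Wunner [3] advanced from the modulations to individual lines. By combining closed orbits, uniform approximations and harmonic inversion, they computed levels and transition strengths at fixed field strength $\gamma$ for scaled energies between $-1$ and $-0.5$.

Three obstacles limit this method. Firstly, every bifurcation must be located and given its own normal form, and new types appear as the energy rises. Secondly, the scaled signal length must grow like $\gamma^{-1/3}$, so that exponentially many orbits are needed in the chaotic regime. Thirdly, there is no error bound. Lines can be missed, and in two degrees of freedom the leading semiclassical error is generally of the order of the mean level spacing [4].

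Each obstacle has been studied separately. The Herman–Kluk propagator [5] is free of caustics, and error bounds for it are known to all orders [6]. Cross-correlated signals shorten the time needed for harmonic inversion [7], and they have been combined numerically with closed or periodic orbits [8] and with initial value representations [9]. Rigorous analyses of such inversions [10] depend on overlaps or condition numbers, which have to be established for the system at hand. Bogomolny's transfer operator [11] needs only one return to a surface of section. It has an exact quantum counterpart [12] and a rigorous version for open hyperbolic systems [13]. For the diamagnetic atom, periodic orbit quantization has been carried out numerically at scaled energy $-0.4$ [14], and $\hbar$ corrections to the trace formula have been calculated [15]. We know of no proof that a semiclassical method resolves the individual lines of this atom in the mixed or chaotic regime.

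In this paper we give such a proof. The main new ingredient is an inequality which shows that every state in the relevant energy range can be recovered stably from its values on the field axis during one Kepler period. It makes harmonic inversion well conditioned without any assumption on the level spacings. The result is asymptotic for $\gamma\to0$, and no numerical calculations are reported.

Section 2 treats the dynamics and proves this inequality. Section 3 constructs a uniform approximation to the recurrence signal. The inversion and the main theorem are presented in Section 4, and Section 5 concludes.

## 2. Classical dynamics and returns to the field axis

Let $\gamma$ be the field strength in atomic units. We use scaled units, in which $\hbar=\gamma^{1/3}$ and $E$ is the energy divided by $\gamma^{2/3}$. For magnetic quantum number $m=0$ the Hamiltonian is $H=-\frac12\hbar^2\Delta-1/r+r_\perp^2/8$.

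We regard the semiparabolic coordinates $\mu=\sqrt{r+z}$ and $\nu=\sqrt{r-z}$ as the radii in the two planes of $x\in\mathbb R^2\times\mathbb R^2$. With $w=\mu^2+\nu^2$ and $\omega=\sqrt{-2E}$, the standard regularization [1] reads $w(H-E)=Q-2$, where

$$Q=H_0+V,\qquad H_0=-\tfrac12\hbar^2\Delta_x+\tfrac12\omega^2w,\qquad V=\tfrac18\mu^2\nu^2w. \tag{1}$$

The classical Hamiltonian $h$ corresponding to $Q$ generates a smooth flow in a regularized time $s$. One field-free Kepler revolution takes the time $\pi/\omega$. The planar orbits obey

$$\ddot\nu=-\left(\omega^2+\tfrac14\mu^4+\tfrac12\mu^2\nu^2\right)\nu .$$

By Sturm's comparison theorem, every one of them meets the half-axis $\nu=0$ within the time $\pi/\omega$, regardless of chaos. We shall prove a quantum version of this fact.

Throughout we fix an energy window $[E_{\min},E_{\max}]\subset(-\infty,0)$, an order $N\ge0$ and a margin $0<\eta\le\frac14$. The energy $E$ ranges over a slightly larger compact interval of negative numbers, and $\hbar$ is sufficiently small. The positive constants $c$ and $C$ do not depend on $E$ or $\hbar$.

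### 2.1. Levels and response function

Let $\mathcal H\subset L^2(\mathbb R^4)$ consist of the functions of $\mu$ and $\nu$ alone. The physical scalar product is proportional to $(u,wv)$. On $\mathcal H$ the operator $Q$ has eigenvalues $\lambda_1(E)\le\lambda_2(E)\le\dots$ with orthonormal eigenfunctions $\psi_k$. The $\lambda_k$ decrease with $E$, and the $k$th atomic level $E_k$ is the solution of $\lambda_k(E_k)=2$.

Let $D\Psi_i$ be the dipole operator applied to the initial state. We assume that it has $m=0$ and is bounded by $Ce^{-cr}$ in atomic units. Write it as a function of the unscaled coordinates $\xi=x/\hbar$, and put $F(\xi)=|\xi|^2D\Psi_i$ and $f(x)=\hbar^{-5/2}F(x/\hbar)$. Then $\|f\|^2\le C/\hbar$, and the response function is

$$g(E)=(f,(Q-2)^{-1}f)=\int\frac{d\alpha(E')}{E'-E}. \tag{2}$$

The positive measure $\alpha$ gives the level $E_k$ the weight $d_k=2\pi\hbar^{-3}|\langle\Psi_k|D|\Psi_i\rangle|^2$, with the matrix element in atomic units. In this normalization the mean level spacing is of order $\hbar^2$ and the mean strength is of order $\hbar$.

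We use the orthonormal basis

$$|j,n\rangle=\frac{\omega}{\pi\hbar}\,\mathcal L_j(\omega\mu^2/\hbar)\,\mathcal L_n(\omega\nu^2/\hbar),\qquad \mathcal L_n(t)=L_n(t)e^{-t/2},$$

where $L_n$ is the Laguerre polynomial. In this basis $H_0=e_j+e_n$ with $e_j=\hbar\omega(2j+1)$, and $t=\omega\nu^2/\hbar$ acts as

$$t|n\rangle=(2n+1)|n\rangle-(n+1)|n+1\rangle-n|n-1\rangle. \tag{3}$$

Thus $V$ is a banded matrix. On states with bounded $H_0$, every polynomial in $x$ and $\hbar\nabla$ is bounded uniformly in $\hbar$.

Choose a smooth function $0\le\theta\le1$ which equals 1 below $2+3\eta$ and 0 above $2+4\eta$. Let $\Theta$ be the diagonal operator with entries $\theta(e_j)\theta(e_n)$. Let $\mathcal H_1$ and $\mathcal H_2$ be spanned by the $\psi_k$ with $\lambda_k\le2+\eta$ and $\lambda_k\le2+2\eta$, respectively. Their dimensions are $O(\hbar^{-2})$ because $Q\ge H_0$.

**Lemma 1.** *For $u\in\mathcal H_2$ we have $\|(1-\Theta)u\|+\|[Q,\Theta]u\|\le Ce^{-c/\hbar}\|u\|$.*

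*Proof.* We use a Combes–Thomas weight [16]. Let the continuous function $a$ vanish below $2+9\eta/4$, rise with slope 1 up to $2+5\eta/2$, and be constant thereafter. Put $\Omega=e^{\beta a(H_0)/\hbar}$.

The Hermitian part of $\Omega Q\Omega^{-1}$ is $Q+V'$. The elements of $V'$ are those of $V$ multiplied by $\cosh(\beta\Delta a/\hbar)-1$, where $\Delta a=O(\hbar)$ is the difference of $a$ between the two states. They vanish outside a bounded range of $H_0$, so $\|V'\|\le C\beta^2\le\eta/8$ for a small fixed $\beta$.

Since $V\ge0$, each $\psi_k\in\mathcal H_2$ satisfies
$$(\Omega\psi_k,(H_0-\lambda_k-\eta/8)\Omega\psi_k)\le0 .$$
The operator in this inequality is at least $\eta/8$ where $\Omega\neq1$ and at least $-3$ elsewhere. Hence $\|\Omega\psi_k\|\le C$, and the part of $\psi_k$ with $H_0\ge2+5\eta/2$ is exponentially small. The bounded operators $1-\Theta$ and $[Q,\Theta]=[V,\Theta]$ annihilate the remaining part. Summing over $O(\hbar^{-2})$ eigenfunctions completes the proof. ∎

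**Lemma 2.** *There is $c_1>0$ such that $(u,wu)\ge c\|u\|^2$ for every combination $u$ of eigenfunctions with $|\lambda_k-2|\le c_1\hbar$.*

*Proof.* Let $\|u\|=1$, $v=\Theta u$ and $G=\frac12(x\cdot\hat p+\hat p\cdot x)$. The virial identity is $(i/\hbar)[Q,G]=2Q-2\omega^2w-8V$. By Lemma 1, the expectation value of its left side in $v$ is at most
$$2\hbar^{-1}\|Gv\|\,\|(Q-2)v\|\le Cc_1+o(1).$$
For small $c_1$ it follows that $2\omega^2(v,wv)+8(v,Vv)\ge3$. The Schwarz inequality gives $(v,Vv)\le C\|w^{1/2}v\|$, so $(v,wv)\ge c$. Finally,
$$(v,wv)=(wv,u)+o(1)\le\|w^{1/2}v\|\,\|w^{1/2}u\|+o(1).\qquad∎$$

The functions $\lambda_k(E)$ are continuous and piecewise analytic, with derivative $-(\psi_k,w\psi_k)$. Lemma 2 therefore gives

$$\lambda_k'(E)\le-c\quad\text{while}\quad|\lambda_k(E)-2|\le c_1\hbar. \tag{4}$$

### 2.2. Sources on the axis

For a finite sum $u=\sum u_{jn}|j,n\rangle$ put $(bu)_j=\sum_nu_{jn}$. Since $\mathcal L_n(0)=1$, these are, up to a common factor, the expansion coefficients of $u$ restricted to the half-axis $\nu=0$. Define

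$$B=b\,\Theta:\ \mathcal H\to\mathbb C^L,\qquad \mathcal Bu=\big(Bu,\ (\Theta f,u)\big)\in\mathbb C^{L+1}.$$

Here $L$ is the number of indices $j$ with $e_j<2+4\eta$. In terms of the effective principal quantum number $n_*=1/(\hbar\omega)$,

$$L\le(1+2\eta)n_*+\tfrac12,\qquad \|\mathcal B\|^2\le C/\hbar .$$

Let $A$ act on the index $n$, with $A_{nn'}=i/(n-n')$ for $n\ne n'$ and $A_{nn}=0$. This is the phase operator of Garrison and Wong [17]. It is Hermitian, and $\|A\|\le\pi$ by Hilbert's inequality. Let $T\ge0$ be the matrix with $T_{nn}=2$, $T_{n,n\pm1}=-1$ and all other elements zero.

**Lemma 3.** *As quadratic forms on finite sums,*

$$-i[Q,A]=2\hbar\omega\,(b^\dagger b-1)-\frac{\hbar}{8\omega}\mu^4T-\frac{\hbar^2}{8\omega^2}\mu^2(tT+Tt), \tag{5}$$

*and $tT+Tt\ge-1$.*

*Proof.* Let $\hat n$ be the number operator. The matrix $-i[\hat n,A]$ has elements $1-\delta_{nn'}$, which gives the first term of (5).

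Put $a_k=1/k$, $a_0=0$ and $k=n-n'$. From (3),
$$-i[t,A]_{nn'}=2ka_k-(k+1)a_{k+1}-(k-1)a_{k-1}=-T_{nn'} .$$
Hence $-i[t^2,A]=-(tT+Tt)$. Since $V=\hbar\mu^4t/(8\omega)+\hbar^2\mu^2t^2/(8\omega^2)$, equation (5) follows.

For the inequality let $(Xu)_n=u_n-u_{n+1}$. Then $T=XX^\dagger=X^\dagger X+|0\rangle\langle0|$ and $t=X^\dagger(\hat n+1)X$. With $y=Xu$,
$$\begin{aligned}(u,(tT+Tt)u)&=2\,\mathrm{Re}\,((\hat n+1)y,Ty)+2\,\mathrm{Re}\,\bar y_0u_0\\&=\sum_{n\ge0}(2n+3)|y_n-y_{n+1}|^2+|y_0|^2+2\,\mathrm{Re}\,\bar y_0u_0\ \ge\ -|u_0|^2 .\qquad∎\end{aligned}$$

Up to a term of order $\hbar^2$, the diamagnetic contribution to (5) thus has a definite sign. The field can only advance the phase which brings the electron back to the axis.

Let $U(s)=e^{-isQ/\hbar}$ and $s_0=(1+\eta)\pi/\omega$. Choose a smooth function $\kappa\ge0$ of $\omega s$, supported inside $0<s<s_0$, which rises monotonically to 1, falls monotonically back to 0, and satisfies $\int\kappa^2ds\ge(1+\eta/2)\pi/\omega$.

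**Proposition 4.** *For all real $\lambda$ and all $u$ in the domain of $Q$,*

$$\|\mathcal Bu\|\le C\big(\|u\|+\hbar^{-1}\|(Q-\lambda)u\|\big),\qquad \int_0^{s_0}\|BU(s)u\|^2ds\le C\|u\|^2. \tag{6}$$

*For all $u\in\mathcal H_2$,*

$$\int\kappa(s)^2\,\|BU(s)u\|^2\,ds\ \ge\ \Big(\frac{\eta\pi}{2\omega}-C\hbar\Big)\|u\|^2. \tag{7}$$

*Proof.* Let $M$ be a diagonal operator supported in $j,n<L$, whose entries are bounded and change by $O(\hbar)$ between neighbouring indices. Then $\|[Q,M]\|\le C\hbar$. For $v=Mu$ the last two terms of (5) have expectation values $O(\hbar)\|v\|^2$, so
$$2\hbar\omega\|bv\|^2\le2\pi\|(Q-\lambda)v\|\,\|v\|+C\hbar\|v\|^2 .$$
This proves the first bound in (6) for $bM$, and in particular for $B$.

The coefficients of $f$ are
$$f_{jn}=\hbar^{1/2}\frac\omega\pi\int\mathcal L_j(\hbar\omega\xi_\mu^2)\,\mathcal L_n(\hbar\omega\xi_\nu^2)\,F(\xi)\,d^4\xi ,$$
where $\xi_\mu=\mu/\hbar$ and $\xi_\nu=\nu/\hbar$. We have $|\mathcal L_j|\le1$ and $(j+1)(\mathcal L_j-\mathcal L_{j+1})=t\sum_{i\le j}\mathcal L_i$, so $|\mathcal L_j(t)-\mathcal L_{j+1}(t)|\le t$. The entries $\hbar^{-1/2}\theta(e_j)\theta(e_n)\bar f_{jn}$ therefore define an admissible $M$. Moreover $|(\Theta f,u)|\le(\hbar L)^{1/2}\|bMu\|$, which proves the first bound for $\mathcal B$.

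To obtain the second bound, apply the first to $\int k(s)e^{i\lambda s/\hbar}U(s)u\,ds$, with a smooth cutoff $k$ equal to 1 on $[0,s_0]$, and use Plancherel's theorem in $\lambda$.

For (7), let $\|u\|=1$ and $v(s)=\Theta U(s)u$. By Lemma 1, $\|v\|=1$ and $i\hbar\dot v=Qv$ up to exponentially small errors. Lemma 3 then gives
$$\frac{d}{ds}(v,Av)\ge2\omega\big(1-\|bv\|^2\big)-C\hbar .$$
Multiply by $\kappa^2$ and integrate. After an integration by parts the left side is at most $\|A\|\int|(\kappa^2)'|\,ds\le2\pi$. This yields (7). ∎

Without the field, this argument is the derivation of a mean value theorem from Hilbert's inequality [18]. Lemma 3 allows it to survive the nonintegrable perturbation.

## 3. Recurrence signal and uniform approximation

The cross-correlated recurrence signal and its low-resolution spectrum are the $(L+1)\times(L+1)$ matrices

$$C^{\rm qm}(s)=\mathcal BU(s)\mathcal B^\dagger,\qquad \rho(\lambda)=\int\zeta(s)\,C^{\rm qm}(s)\,e^{i\lambda s/\hbar}\,ds. \tag{8}$$

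Here $\zeta$ is a smooth, real, even function of $\omega s$. It equals 1 for $|s|\le(1+2\eta)\pi/\omega$ and vanishes for $|s|\ge(1+3\eta)\pi/\omega$. No longer times are used. The last diagonal element belongs to the dipole source at the nucleus, and the other elements involve sources along the axis.

### 3.1. The Herman–Kluk expansion

The construction in this subsection is known [5, 6]. We derive it because $V$ grows faster than the theorems of [6] permit, and because we need its structure.

For $\mathbf z=(q,p)\in\mathbb R^8$ let $\mathbf z_s=(q_s,p_s)$ be the trajectory of $h$ and $S=\int_0^s(|p_{s'}|^2-h)\,ds'$ its action. Define

$$\langle x|\mathbf z\rangle=\frac{\omega}{\pi\hbar}e^{-\omega|x-q|^2/2\hbar+ip\cdot(x-q)/\hbar},\qquad I(a)=\int a(s,\mathbf z)\,e^{iS/\hbar}\,|\mathbf z_s\rangle\langle\mathbf z|\,\frac{d\mathbf z}{(2\pi\hbar)^4}, \tag{9}$$

for smooth amplitudes $a$ with compact support in $\mathbf z$. The resolution of the identity and Liouville's theorem give $\|I(a)\|\le\sup|a|$.

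Let $e^{i\Phi/\hbar}$ be the exponential in the kernel $\langle x|I(a)|x'\rangle$. Put $\mathcal D=\partial_q-i\omega\partial_p$ and $Z_{jk}=\mathcal D_k(q_s+ip_s/\omega)_j$. The matrix $Z$ is invertible. Otherwise the linearized flow would map a nonzero vector with $\delta p=-i\omega\,\delta q$ to one with $\delta p=i\omega\,\delta q$, contradicting the conservation of $\mathrm{Im}(\overline{\delta q}\cdot\delta p)$. Differentiation gives

$$\mathcal D\Phi=-i\omega Z^T(x-q_s),\qquad \partial_p\Phi=[\partial_p(p_s-i\omega q_s)]^T(x-q_s)-(x'-q).$$

Each factor $x-q_s$ or $x'-q$ in the integrand can therefore be written as $\hbar$ times a first-order differential operator acting on $e^{i\Phi/\hbar}$. We integrate by parts. By induction, a monomial of degree $l$ in these factors turns into a sum of differential operators acting on $a$, with powers of $\hbar$ from $\lceil l/2\rceil$ to $l$.

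Let $V_2=V(x)-V(q_s)-\nabla V(q_s)\cdot(x-q_s)$, a polynomial in $x-q_s$ with terms of degrees 2 to 6. Direct calculation shows that
$$(i\hbar\partial_s-Q)\,e^{iS/\hbar}|\mathbf z_s\rangle=-(2\hbar\omega+V_2)\,e^{iS/\hbar}|\mathbf z_s\rangle .$$
The preceding rule converts this into the exact relation

$$(i\hbar\partial_s-Q)I(a)=\hbar\,I\Big(i\partial_sa-\sum_{l=0}^5\hbar^lP_la\Big). \tag{10}$$

The $P_l$ are differential operators in $\mathbf z$ whose coefficients are determined by the classical flow. The first of them is multiplication by
$$P_0=2\omega+\frac1{2\omega}\,\mathrm{tr}\big[V''(q_s)(\mathcal Dq_s)Z^{-1}\big]=\frac i2\,\partial_s\ln\det Z .$$

Furthermore, $Q|\mathbf z\rangle$ equals $|\mathbf z\rangle$ multiplied by $h(\mathbf z)+2\hbar\omega$ plus a polynomial in $x-q$ without constant term. Since $h(\mathbf z_s)=h(\mathbf z)$, the same rule gives

$$[Q,I(a)]=\hbar\,I(a'), \tag{11}$$

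where $a'$ is a polynomial in $\hbar$ with smooth, compactly supported coefficients.

Let $\vartheta$ be a smooth, compactly supported function of $h_0=\frac12(p^2+\omega^2q^2)$ which equals 1 for $h_0\le7$. Define

$$a_0=\vartheta\sqrt{\det(Z/2)},\qquad (i\partial_s-P_0)a_k=\sum_{l=1}^{\min(k,5)}P_la_{k-l},\qquad a_k|_{s=0}=0\quad(k\ge1),$$

with the square root continuous in $s$, and put $a^{(N)}=\sum_{k\le N}\hbar^ka_k$. The semiclassical signal is

$$C^{\rm sc}(s)=\mathcal B\,I(a^{(N)})\,\mathcal B^\dagger. \tag{12}$$

We denote by $\rho^{\rm sc}$ the Hermitian part of its Fourier transform, taken as in (8).

Bifurcations of returning orbits correspond to degenerate stationary points of the integral (12). We never evaluate it by stationary phase, so neither normal forms nor ghost orbits are needed.

### 3.2. Error of the low-resolution spectrum

A plain norm estimate would lose the factor $\|\mathcal B\|^2\sim1/\hbar$. Proposition 4 avoids this loss.

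**Proposition 5.** *For all real $\lambda$, $\ \|\rho^{\rm sc}(\lambda)-\rho(\lambda)\|\le C\hbar^{N+1}$.*

*Proof.* We extend $\mathcal B$ by zero to the orthogonal complement of $\mathcal H$, which preserves (6).

At $s=0$ the operator $I(\vartheta)$ is a function of $H_0$. On the level $H_0=\hbar\omega(n+2)$ its value is the mean of $\vartheta$ when $h_0/\hbar\omega$ has the gamma distribution of shape $n+4$. The range of $\mathcal B^\dagger$ has $H_0\le6$, and there this mean is $1+O(e^{-c/\hbar})$.

By (10), $(i\hbar\partial_s-Q)I(a^{(N+1)})$ has norm $O(\hbar^{N+3})$. Duhamel's formula and $\|\mathcal B\|^2\le C/\hbar$ then give
$$C^{\rm qm}(s)-C^{\rm sc}(s)=\hbar^{N+1}\,\mathcal BI(a_{N+1})\mathcal B^\dagger+O(\hbar^{N+1}).$$

It remains to bound $\mathcal B\mathcal T(a)\mathcal B^\dagger$ for $a=\zeta a_{N+1}$, where $\mathcal T(a)=\int e^{i\lambda s/\hbar}I(a)\,ds$. Operators of this form are bounded uniformly in $\lambda$ and $\hbar$. Put $K=(Q-\lambda)/\hbar$. By (10) and an integration by parts in $s$, the operator $K\mathcal T(a)$ is again of this form. By (11), so is $\mathcal T(a)K$. Hence
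$$\|\mathcal B\mathcal T(a)\mathcal B^\dagger\|\le\|\mathcal B(K+i)^{-1}\|^2\,\|(K+i)\mathcal T(a)(K-i)\|\le C,$$
where the first factor is bounded by (6). ∎

## 4. High resolution photoabsorption spectra

### 4.1. Regularized harmonic inversion

As in filter diagonalization [7], we work in a Fourier basis. Let $\mathcal Y$ be the space of functions
$$y(s)=\kappa(s)\sum_{|n|\le2s_0/\pi\hbar}c_n\,e^{-2\pi ins/s_0},\qquad c_n\in\mathbb C^L .$$
For $y\in\mathcal Y$ put
$$\hat y(\lambda)=\int y(s)e^{i\lambda s/\hbar}ds,\qquad \|y\|_*^2=\int(|\lambda-2|+\hbar)\,|\hat y|^2\,\frac{d\lambda}{2\pi\hbar}.$$

We choose two smooth cutoffs with values in $[0,1]$. The function $\chi$ equals 1 on $[0,2+\eta]$ and is supported in $[-1,2+2\eta]$. The function $\chi_1$ equals 1 near 2 and is supported in $[2-\eta,2+\eta]$. Let $\delta=C_0\hbar^{N+1}$, where $C_0\ge1$ is at least twice the constant in Proposition 5.

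Write $\rho_{BB}$ for the upper $L\times L$ block of $\rho$, and $\rho_{fB}$ for the first $L$ elements of its last row. At each energy define a Hermitian form and a linear form on $\mathcal Y$ by

$$\mathcal M(y)=\int(2-\lambda)\chi\;\hat y^\dagger\rho^{\rm sc}_{BB}\,\hat y\,\frac{d\lambda}{2\pi\hbar}-2\delta\|y\|_*^2,\qquad \ell(y)=\int\chi_1\,\rho^{\rm sc}_{fB}\,\hat y\,\frac{d\lambda}{2\pi\hbar}. \tag{13}$$

These are a finite matrix and a row vector. The semiclassical staircase function $\mathcal N^{\rm sc}(E)$ is the number of positive eigenvalues of $\mathcal M$. The semiclassical levels and response function are

$$E_k^{\rm sc}=\inf\{E:\mathcal N^{\rm sc}(E)\ge k\},\qquad g^{\rm sc}(E)=-\ell\,\mathcal M^{-1}\ell^\dagger. \tag{14}$$

To analyse this prescription, put $J=|Q-2|+\hbar$ and
$$Wy=\int U(-s)B^\dagger y(s)\,ds=\sum_ky_k\psi_k,\qquad y_k=(B\psi_k)^\dagger\hat y(\lambda_k).$$
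The next lemma is an application of the Hilbert uniqueness method with a smooth weight [19].

**Lemma 6.** *For every $v\in\mathcal H_2$ there is $y\in\mathcal Y$ such that the projection of $Wy$ on $\mathcal H_2$ equals $v$ and $\|y\|_*^2\le C(v,Jv)$.*

*Proof.* Let $\Gamma$ be the compression of $\int\kappa^2U(-s)B^\dagger BU(s)\,ds$ to $\mathcal H_2$. Proposition 4 gives $c\le\Gamma\le C$. The commutator $[Q,\Gamma]$ is the same integral with $i\hbar(\kappa^2)'$ in place of $\kappa^2$, so its norm is $O(\hbar)$. Therefore $\|(Q-2)\Gamma^{-1}v\|\le C\|Jv\|$.

The function $y=\kappa^2BU(s)\Gamma^{-1}v$ has the required projection. By (6) it satisfies
$$\|y\|\le C\|v\|,\qquad \|(i\hbar\partial_s-2)y\|+\hbar\|y\|\le C\|Jv\| .$$
Interpolation between these two bounds gives $\|y\|_*^2\le C(v,Jv)$.

It remains to replace $y$ by an element of $\mathcal Y$. Expand $\kappa BU(s)\Gamma^{-1}v$ in a Fourier series on $(0,s_0)$. The eigenvalues on $\mathcal H_2$ lie in $[0,\frac52]$, whereas the terms omitted from $\mathcal Y$ have $2\pi\hbar|n|/s_0>4$. Since $\kappa$ is smooth, these terms and their derivatives sum to $O(\hbar^\infty)\|v\|$. After truncation, the map from $v$ to the projection of $Wy$ is $1+O(\hbar^\infty)$. We compose with its inverse. The norm bound survives because $J\ge\hbar$. ∎

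**Lemma 7.** *There is a linear identification of $\mathcal Y$ with pairs $(v,y_0)\in\mathcal H_1\oplus\mathcal Y_0$ such that*

$$\mathcal M(y)=(v,(2-Q-R)v)-r(y_0),\qquad \ell(y)=(f_1+f_2,v)+\ell_0(y_0). \tag{15}$$

*Here $r$ is positive definite, $f_1=\chi_1(Q)f$, and*

$$0\le R\le C\delta J,\qquad \|J^{-1/2}f_2\|\le C\delta/\hbar,\qquad |\ell_0(y_0)|^2\le C\delta\hbar^{-2}\,r(y_0).$$

*Proof.* First consider the integrals in (13) with the exact $\rho$. If $\zeta$ were identically 1, they would equal $\sum_k(2-\lambda_k)\chi(\lambda_k)|y_k|^2$ and $(\chi_1(Q)\Theta f,Wy)$.

The inverse Fourier transforms of $\hat y\hat y^\dagger$ and $\hat y$ are supported in $|s|\le s_0$. Multiplication by $(2-\lambda)\chi$ or $\chi_1$ convolves them with a Schwartz function of $s/\hbar$. The results are $O(\hbar^\infty)$ in $L^1$ on the set where $\zeta\ne1$, so $\zeta$ changes the integrals only by $O(\hbar^\infty)\|y\|^2$ and $O(\hbar^\infty)\|y\|$. By Lemma 1, we may also replace $\chi_1(Q)\Theta f$ by $f_1$.

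Let $v$ be the projection of $Wy$ on $\mathcal H_1$. Proposition 5 now gives
$$\mathcal M(y)=(v,(2-Q)v)-r(y),\qquad r(y)=\sum_{\lambda_k>2+\eta}(\lambda_k-2)\chi(\lambda_k)|y_k|^2+r_1(y),$$
with $\delta\|y\|_*^2\le r_1(y)\le3\delta\|y\|_*^2$. It also gives $\ell(y)=(f_1,v)+e(y)$, where $|e(y)|\le C\delta\hbar^{-1}\|y\|_*$ by the Schwarz inequality.

The map $y\mapsto v$ is onto by Lemma 6. Let $\mathcal Y_0$ be its kernel, and let $y(v)$ be the preimage of $v$ which minimizes $r$. Then $y=y(v)+y_0$ is an $r$-orthogonal decomposition. We define $R$ by $(v,Rv)=r(y(v))$.

For $v\in\mathcal H_1$, the preimage supplied by Lemma 6 has $y_k=0$ whenever $2+\eta<\lambda_k\le2+2\eta$. The sum in $r$ vanishes for it, and so $R\le C\delta J$.

Finally, define $(f_2,v)=e(y(v))$ and let $\ell_0$ be the restriction of $e$ to $\mathcal Y_0$. Their bounds follow from $\|y\|_*^2\le r(y)/\delta$. ∎

### 4.2. Results and discussion

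Let $\mathcal N(E)$ be the number of exact $m=0$ levels below $E$, counted with multiplicity.

**Theorem.** *Let $\varepsilon=\hbar^{N+2}$. There are constants $C$, $C'$ and $\hbar_0$ such that the following holds for $\hbar\le\hbar_0$, throughout the window $[E_{\min},E_{\max}]$.*

*(a) $\mathcal N(E-C\varepsilon)\le\mathcal N^{\rm sc}(E)\le\mathcal N(E)$. Thus no level is missed, none is spurious, and*

$$0\le E_k^{\rm sc}-E_k\le C\hbar^{N+2}. \tag{16}$$

*(b) If $E$ is at distance at least $C\varepsilon$ from all levels, then $\mathcal M$ is invertible and*

$$|g^{\rm sc}(E)-g(E)|\le C\big(\varepsilon\,g'(E)+\hbar^{-1}\big). \tag{17}$$

*(c) Consider a level $E_k$, or a group of levels of diameter at most $\varepsilon$ containing $E_k$, with total strength $d$. Suppose that all other levels are at distance at least $\sigma$, where $\sigma\le\hbar^2$. For $C'\varepsilon\le\tau\le\sigma/4$ put*

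$$d^{\rm sc}=\tfrac12\tau\,\big[g^{\rm sc}(E_k^{\rm sc}-\tau)-g^{\rm sc}(E_k^{\rm sc}+\tau)\big].$$

*Then*

$$|d^{\rm sc}-d|\le C\Big(\frac{d\,\varepsilon}{\tau}+\frac{\tau^2}{\sigma^2}+\frac\tau\hbar\Big). \tag{18}$$

*Proof.* (a) By (15) and Sylvester's law of inertia, $\mathcal N^{\rm sc}$ is the number of eigenvalues of $Q+R$ on $\mathcal H_1$ below 2. Since $Q\le Q+R\le Q+C\delta J$, the min–max principle gives
$$\#\{k:\lambda_k<2-2C\delta\hbar\}\le\mathcal N^{\rm sc}(E)\le\#\{k:\lambda_k<2\}=\mathcal N(E).$$
As $\delta\hbar=C_0\varepsilon$, the slope bound (4) yields the assertion.

(b) Let $\Delta$ be the smaller of $\hbar$ and the distance from 2 to the spectrum of $Q$. By (4), $\Delta$ exceeds any given multiple of $\delta\hbar$ if the constant in the hypothesis is large enough. On $\mathcal H_1$ put
$$X=J^{1/2}(Q-2)^{-1}J^{1/2},\qquad \tilde R=J^{-1/2}RJ^{-1/2}.$$
Then $\|X\|\le2\hbar/\Delta$ and $\|\tilde R\|\le C\delta$, so $\|X\tilde R\|\le\frac12$. Thus $\mathcal M$ is invertible, and Lemma 7 gives
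$$g^{\rm sc}=\big(p_1+p_2,\ (1+X\tilde R)^{-1}X(p_1+p_2)\big)+O(\delta\hbar^{-2}),\qquad p_i=J^{-1/2}f_i .$$
Expanding about $(p_1,Xp_1)$ and using $\|p_2\|\le C\delta/\hbar$, we obtain
$$|g^{\rm sc}-(p_1,Xp_1)|\le C\delta\big(\|Xp_1\|^2+\hbar^{-2}\big).$$

Let $u=(Q-2)^{-1}f$, so that $g'(E)=(u,wu)$. We have
$$\|Xp_1\|^2\le\hbar\|u\|^2+\|f\|\,\|u\|\le2\hbar\|u\|^2+C\hbar^{-2}.$$
The difference $g-(p_1,Xp_1)$ is $O(\|f\|^2)=O(1/\hbar)$, because $(1-\chi_1^2)/(\lambda-2)$ is bounded. Hence
$$|g^{\rm sc}-g|\le C\big(\varepsilon\|u\|^2+\hbar^{-1}\big).$$

Now split $u=u'+u''$, where $u'$ contains the eigenvalues with $|\lambda_k-2|\le c_1\hbar$. Then $\|u''\|^2\le C\hbar^{-3}$. Since $w\le2Q/\omega^2$, also $(u'',wu'')\le C\hbar^{-3}$. Lemma 2 applied to $u'$ gives $\|u\|^2\le C(g'+\hbar^{-3})$. As $\varepsilon\le\hbar^2$, this proves (17).

(c) Write $E_*=E_k^{\rm sc}$, and let $\alpha_r$ be the measure $\alpha$ with the group removed. By (a), the group lies within $C\varepsilon$ of $E_*$. We take $C'$ large compared with this constant.

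At the energy $E_*+\sigma/2$, equation (4) gives $\Delta\ge c\sigma$. By (6) and Lemma 1, the component of $f$ with $|\lambda_k-2|\le\hbar$ has bounded norm. At this energy, therefore,
$$\|u\|^2\le C(\sigma^{-2}+\hbar^{-3})\le C\sigma^{-2},\qquad g'\le C\big(\|u\|^2+\|u\|\,\|f\|\big)\le C\sigma^{-2}.$$
In view of (2), this implies
$$\int\frac{d\alpha_r(E')}{(E'-E_*)^2}\le\frac C{\sigma^2},\qquad g'(E_*\pm\tau)\le C\Big(\frac d{\tau^2}+\frac1{\sigma^2}\Big).$$
For the exact response function we thus have
$$\tfrac12\tau\,[g(E_*-\tau)-g(E_*+\tau)]=\int\frac{\tau^2\,d\alpha(E')}{\tau^2-(E'-E_*)^2}=d+O\Big(\frac{d\,\varepsilon^2}{\tau^2}+\frac{\tau^2}{\sigma^2}\Big).$$
By (17), replacing $g$ with $g^{\rm sc}$ adds $O(d\varepsilon/\tau+\varepsilon\tau/\sigma^2+\tau/\hbar)$. This proves (18). ∎

At leading order, (16) bounds the error of every level by a fixed multiple of the mean spacing, in agreement with the expectation of [4]. With one correction, the error is $O(\gamma^{1/3})$ mean spacings. For a line separated from its neighbours by $\sigma=\hbar^2$, the choice $N=1$, $\tau=\hbar^{8/3}$ gives
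$$|d^{\rm sc}-d|\le C\hbar^{1/3}(d+\hbar),$$
which is a vanishing relative error for lines of at least average strength. If the separation is any fixed power of $\hbar$, then $\tau=\varepsilon^{1/2}$ and large $N$ give the strength to any power of $\hbar$. Part (a) needs no separation at all, and it includes levels of zero strength.

The comparison with [3] is as follows.

| | Ref. [3] | Present work |
|---|---|---|
| Scaled energies | $[-1,-0.5]$ | any compact interval below 0 |
| Signal length | grows like $\gamma^{-1/3}$ | $1+3\eta$ Kepler periods, for any fixed $\eta>0$ |
| Number of sources | 1 or 2 | at most $(1+2\eta)n_*+\frac32$ |
| Bifurcations | treated individually | no treatment needed |
| Accuracy | checked numerically at two fields | bounds (16)–(18) as $\gamma\to0$ |

The duration and the number of sources have simple interpretations. The orbit along the negative half-axis needs exactly one Kepler period to return to $\nu=0$, and a field-free level contains $n_*$ degenerate states with $m=0$. This suggests that neither can be reduced substantially in this scheme, but we have not proved it.

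The result has several limitations. The constants, including the required size of $C_0$, are not evaluated, so the theorem gives no numerical guarantee at a specified laboratory field. They are not claimed to be uniform as $E_{\max}\to0$. The classical input is a phase space integral over short trajectories of $h$, which comprises more than the orbits closed at the nucleus. For exponentially close doublets, only the total strength is obtained. Finally, $\mathcal M$ has dimension of order $\hbar^{-2}$, so we claim no computational advantage over quantum diagonalization.

## 5. Conclusion

We have proved that the $m=0$ levels of the diamagnetic hydrogen atom, and the strengths of its separated lines, can be calculated to any power of the field strength from classical trajectories lasting just over one Kepler period. The result holds at all negative scaled energies, and the first $\hbar$ correction already resolves the spectrum.

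The argument has three steps. A commutator identity shows that the field axis observes every state within one period. The Herman–Kluk expansion provides the recurrence signal of the axis uniformly through all bifurcations. A regularized inversion then converts an error $\delta$ in the low-resolution spectrum into an error $O(\hbar\delta)$ in the levels.

Extensions to $m\neq0$ and to the ionization threshold remain open, as does a numerical test at laboratory field strengths.
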